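# Turán graphs have the most acyclic orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $r$, the Turán graph $T_r(n)$ has strictly more acyclic orientations than any other graph with the same numbers of vertices and edges. This proves a conjecture of Cameron, Glass and Schumacher, and the extremality assertion of the Hanging Curtains Conjecture, for all but finitely many pairs $(n,r)$. The main tool extends to arbitrary graphs the restricted-drop permutation model that Lazar and Wachs used for the homogenized Linial arrangement.

## 1. Introduction

Let $a(G)$ be the number of acyclic orientations of a simple graph $G$, or equivalently the number of regions of its graphic arrangement. Call $G$ *extremal* if it maximizes $a$ among graphs with the same numbers of vertices and edges. The Turán graph $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose part sizes differ by at most one. Let $t_r(n)$ be its number of edges.

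Linial [10] solved the corresponding minimization problem in 1986. For the maximum, Cameron, Glass and Schumacher conjectured in 2014 that $T_2(n)$ is extremal, and that $K_{k,k}+e$ and $K_{k,k}-e$ are extremal. The later version of their paper, with Rekvényi [3], states the Hanging Curtains Conjecture. It asserts that every Turán graph is extremal, and it predicts the shape of the maximum between consecutive Turán numbers. They also conjecture that $T_r(n)$ is optimal among complete $r$-partite graphs.

**Previous results.** The best results I know are these.

- Ayyer, Hathcock and Tetali [2, Theorem 7.4] proved that complements of matchings are extremal. This covers $T_r(n)$ when all parts have size at most two.
- Cameron, Glass, Rekvényi and Schumacher [3] proved that $T_2(n)$ is optimal among complete bipartite graphs. They also proved a local optimality result for moving one edge, and computed small cases.
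- Kahale and Schulman [8] gave a general spectral upper bound on $a(G)$. For $T_r(n)$ with fixed $r\ge2$, it is too large by an exponential factor.
- Asymptotics for the complete multipartite graphs themselves are given in [13]. They do not compare these graphs with arbitrary competitors.

**New results.**

**Theorem 1.** *There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all $1\le r\le n$. If $G$ has $n$ vertices and at most $t_r(n)$ edges, then $a(G)\le a(T_r(n))$, with equality only if $G\cong T_r(n)$.*

**Theorem 2.** *For all $n\ge r\ge1$, the graph $T_r(n)$ is the unique maximizer of $a$ among complete $r$-partite graphs on $n$ vertices.*

**Theorem 3.** *Fix $r\ge2$ and $j\ge0$. For large $n$, every extremal graph with $n$ vertices and $t_r(n)+j$ edges contains $T_r(n)$. For large $k$, the graphs $K_{k,k}+e$ and $K_{k,k}-e$ are the unique extremal graphs of their order and size.*

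I do not compute $n_0$, so Theorem 1 leaves finitely many pairs $(n,r)$ undecided. I also do not prove the conjectured shape of the maximum between Turán numbers.

**Method.** Lazar and Wachs [9] identify the homogenized Linial arrangement with the graphic arrangement of a Ferrers graph, and count its regions by permutations with restricted drops. In their even–odd model [9, Corollary 6.2], the restriction says exactly that *every drop runs along an edge of the graph*. This identity relies on the graph being an incomparability graph [4].

For an arbitrary graph and an arbitrary vertex order, the model survives as an injection. We choose the order at random and bound the number of permutations by entropy. The bound has the correct exponential order at Turán graphs, and it is exponentially smaller for graphs far from them (Section 5). A stability argument in the style of Simonovits [12] then gives the exact result for each fixed $r$ (Sections 4 and 6). Section 3 treats all large $r$ simultaneously.

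## 2. Tools

Write $e(G)$, $\tau(G)$ and $\delta(G)$ for the number of edges, the number of triangles and the minimum degree. Let $\Gamma(v)$ be the set of neighbours of $v$, and let $N(v)$ be the set of **non-neighbours** other than $v$. Put $h(v)=|N(v)|$ and $N[v]=N(v)\cup\{v\}$. For graphs on the same vertex set, $\operatorname{dist}(G,G')$ is the number of pairs on which they differ. Logarithms are natural.

The graph $G/S$ is obtained by identifying the vertices of $S$ and discarding loops and repeated edges. For a non-edge $uv$, deletion–contraction gives
$$a(G+uv)=a(G)+a(G/uv).\tag{1}$$
In particular, adding an edge strictly increases $a$.

### Inserting a vertex

Let $\rho_F(B)$ be the factor by which $a(F)$ is multiplied when we add a new vertex with neighbourhood $B\cap V(F)$.

**Lemma 4.** *For $B\subseteq V(F)$,*
$$\rho_F(B)=1+\sum_{\substack{\emptyset\ne S\subseteq B\\ S\text{ independent}}}\frac{a(F/S)}{a(F)}.$$

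*Proof.* An acyclic orientation of $F$ orders $B$ by reachability. An extension to the new vertex is acyclic exactly when its in-neighbours form a down-set of $B$. Down-sets correspond to antichains. A nonempty set $S$ is an antichain exactly when it is independent and the orientation is the lift of an acyclic orientation of $F/S$. ∎

The singleton terms give
$$a(F)\ge(\deg v+1)\,a(F-v).\tag{2}$$
Let $F^+$ be $F$ with a universal vertex added, and put $X=\rho_F(V(F))$. If $S$ is independent and $\delta(F)>0$, then (2) gives
$$a(F/S)\le a(F^+-S)\le X\,a(F)\,\delta(F)^{-|S|}.\tag{3}$$
Directly from the definition, for distinct vertices $u,v$,
$$\frac{a(G/uv)}{a(G)}=\frac{\rho_{G-u-v}(\Gamma(u)\cup\Gamma(v))}{\rho_{G-u-v}(\Gamma(u))\,\rho_{G-v}(\Gamma(v))}.\tag{4}$$

The next lemma is the graphic case of a face-count inequality for arrangements [6].

**Lemma 5.** *If $G$ has $n$ vertices, then $\sum_{e\in E(G)}a(G/e)\le n\,a(G)$.*

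*Proof.* Induct on the number of edges, and fix an edge $f$. If $e\ne f$ lies in a triangle with $f$, then $G/e=(G-f)/e$. Otherwise $a(G/e)=a((G-f)/e)+a((G/f)/e)$, and these edges $e$ remain distinct in $G/f$. So the sum is at most
$$a(G/f)+n\,a(G-f)+(n-1)\,a(G/f)=n\,a(G).\qquad∎$$

**Lemma 6.** *Let $G$ have $n\ge2$ vertices. Suppose that making any two vertices universal multiplies $a(G)$ by at most $C$. Then $\delta(G)\ge n/C-1$.*

*Proof.* Let $G'$ be obtained by making $u$ and $v$ universal. Both $a(G-v)$ and $a(G/uv)$ are at most $a(G'-v)$, which is at most $Ca(G)/n$ by (2). Start with $v$ isolated and restore its edges one at a time. By (1), $a(G)\le(\deg v+1)\,Ca(G)/n$. ∎

### Balancing parts

**Lemma 7.** *Let $K$ be a complete multipartite graph having parts of sizes $p$ and $q$, where $1\le p\le q-2$. Let $K'$ be obtained by moving a vertex $v$ from the larger of these parts to the smaller. One can delete $q-p-1$ edges at $v$ from $K'$ to obtain a graph $K''$ with*
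$$e(K'')=e(K),\qquad \tau(K'')=\tau(K),\qquad a(K)\le a(K'')<a(K').$$
*The graph $K''$ is not complete multipartite, and $a(K)<a(K'')$ if $p\ge2$.*

*Proof.* Let $J$ be the graph induced by the other parts. Let $f(x,y)=f(y,x)$ be the number of acyclic orientations of the join of $J$ with $K_{x,y}$. We induct on $p+q$.

In $K-v$, let $A$ and $B$ be the two parts, of sizes $p$ and $q-1$. Choose $A'\subset B$ with $|A'|=p$. The neighbourhood of $v$ is $V(J)\cup A$ in $K$ and $V(J)\cup B$ in $K'$. Define $K''$ by giving $v$ the neighbourhood $V(J)\cup A'$.

The neighbourhoods of $v$ in $K$ and $K''$ induce isomorphic graphs, so the edge and triangle counts agree. In $K''$, the vertex $v$ has two adjacent non-neighbours, so $K''$ is not complete multipartite. Also $a(K'')<a(K')$ by (1). Lemma 4 gives
$$a(K'')-a(K)=\sum_{j=2}^p\binom pj\bigl[f(p,q-j)-f(p-j+1,q-1)\bigr].$$
In each bracket the two pairs have the same sum, which is less than $p+q$. Both $p$ and $q-j$ lie strictly between $p-j+1$ and $q-1$. Repeated use of the induction hypothesis $a(K)<a(K')$ shows that each bracket is positive. ∎

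**Theorem 2 follows** by applying Lemma 7 until the parts are balanced.

### The defect

Fix an integer $k\ge2$. Let $P(G)$ be the number of vertex triples spanning exactly one edge of $G$, and define
$$\mathcal E(G)=P(G)+\sum_v\bigl(|N[v]|-k\bigr)\bigl(|N[v]|-k+1\bigr).$$
All terms are nonnegative. Moreover, $\mathcal E(G)=0$ exactly when $G$ is complete multipartite with all part sizes in $\{k-1,k\}$.

We use Goodman's triangle count [7]. If $H$ is the complement of $G$, then
$$\tau(G)=\binom n3-(n-2)e(H)+\sum_v\binom{h(v)}2-\tau(H),\qquad \sum_v\binom{h(v)}2=3\tau(H)+P(G).$$
Eliminating $\tau(H)$ shows that
$$3\tau(G)-\mathcal E(G)\text{ depends only on } n,\ k \text{ and } e(G).\tag{5}$$

**Lemma 8.** *Suppose $G$ has $n\ge k$ vertices and $|N[v]|\le Ck$ for all $v$. There is a complete multipartite graph $K$ on $V(G)$, with all part sizes between $k/4$ and $O(k)$, such that*
$$\operatorname{dist}(G,K)=O(\mathcal E(G)/k),\qquad \mathcal E(K)=O(\mathcal E(G)).$$
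*The implied constants depend only on $C$.*

*Proof.* Write $\mathcal E=\mathcal E(G)$ and $P=P(G)$. We work in the complement $H$, where $P$ counts induced three-vertex paths. Let $P_v$ be the number of these containing $v$. It equals the number of non-edges of $H$ inside $N[v]$ plus the number of edges of $H$ leaving $N[v]$.

Call $v$ *good* if $|N[v]|\ge k/2$ and $P_v\le k^2/32$, and *bad* otherwise. A vertex with $|N[v]|<k/2$ contributes at least $(k^2-1)/4$ to $\mathcal E$, and $\sum_v P_v=3P$. So there are $O(\mathcal E/k^2)$ bad vertices.

For good $u,v$, put $I=N[u]\cap N[v]$ and $d(u,v)=|N[u]\triangle N[v]|$. Consider a pair with one element in $I$ and one in $N[u]\triangle N[v]$. It is either a non-edge of $H$ inside one of $N[u],N[v]$, or an edge of $H$ leaving the other. Hence
$$|I|\,d(u,v)\le P_u+P_v\le k^2/16.$$
If $d(u,v)\le k/2$, then $|I|\ge k/4$, and so $d(u,v)\le k/4$. By the triangle inequality, $d(u,v)\le k/2$ is therefore an equivalence relation on the good vertices. Counting pairs $(x,w)$ with $x\in N[u]$ and $w\in N[x]$ shows that the class of $u$ has size at most $4C^2k$.

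Turn each class into a clique component of $H$, and isolate the bad vertices. The changed pairs are of three kinds.

- An edge of $H$ between different classes lies in more than $k/2$ induced three-vertex paths.
- A non-edge of $H$ within a class is the pair of ends of at least $k/4$ such paths.
- Each bad vertex meets at most $Ck$ edges of $H$.

So $O(\mathcal E/k)$ pairs change.

Call a resulting clique *small* if it has fewer than $k/4$ vertices. A vertex in a small clique is bad or has lost more than $k/4$ edges, so there are $O(\mathcal E/k^2)$ such vertices. Merge small cliques in pairs as long as possible. If one small clique remains, merge it with any other clique. This changes $O(\mathcal E/k)$ further pairs and gives the required sizes.

Let $K$ be the complement of the result. Changing one pair changes the defect by $O(k)$ as long as all $h(v)$ are $O(k)$. Hence $\mathcal E(K)=O(\mathcal E)$. ∎

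## 3. Many parts

We show that in very dense graphs, $\log a(G)$ is governed by the edge and triangle counts, up to a slowly varying remainder.

**Lemma 9.** *For every $c>0$ there is $\varepsilon>0$ with the following property. Let $1\le D\le\varepsilon n$. If $F$ has at most $n$ vertices, at most $Dn$ non-edges, and $\delta(F)\ge cn$, then $\rho_F(B)=|B|+O_c(D)$ for all $B\subseteq V(F)$.*

*Proof.* For $j\ge2$ there are at most $Dn^{j-1}/(j-2)!$ independent $j$-sets. By (3), the terms with $|S|\ge2$ in Lemma 4 sum to $O_c(XD/n)$. Taking $B=V(F)$ gives $X\le 1+n+O_c(\varepsilon X)$. Thus $X=O(n)$ for small $\varepsilon$, and the claim follows. ∎

**Lemma 10.** *There are an absolute constant $\varepsilon>0$ and functions $\psi_n$ with the following property. Define $R$ on $n$-vertex graphs by*
$$\log a(G)=\psi_n(e(G))-\frac{\tau(G)+R(G)}{n^2}.$$
*If $1\le D\le\varepsilon n$ and $h(w)\le D$ for all vertices $w$, then $|R(G)-R(G-uv)|=O(D^2/n)$ for every edge $uv$.*

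*Proof.* Put $y=\bigl(\binom n2-e(G)\bigr)/n$, so that $y\le D$. Let $F$ be $G-v$ or $G-u-v$, and let $B\subseteq V(F)$ omit at most $D$ vertices of $F$.

The set $B$ contains $ny+O(D^2)$ independent pairs. By (4) and Lemma 9, each contributes $1/n+O(D/n^2)$ to $\rho_F(B)$. There are at most $nD^{j-1}$ independent $j$-sets. By (3) and $X=O(n)$, those with $j\ge3$ contribute $O(D^2/n)$ in total. Therefore
$$\rho_F(B)=1+|B|+y+O(D^2/n).$$
Substituting in (4) gives
$$\frac{a(G/uv)}{a(G)}=\frac{n-1-|N(u)\cap N(v)|+y}{(n-1-h(u)+y)(n-h(v)+y)}+O\Bigl(\frac{D^2}{n^3}\Bigr)=\frac1n+\frac{|N(u)\cup N(v)|-y}{n^2}+O\Bigl(\frac{D^2}{n^3}\Bigr).$$
We have $\tau(G)-\tau(G-uv)=n-2-|N(u)\cup N(v)|$. So (1) yields
$$\log\frac{a(G)}{a(G-uv)}=\Bigl[\frac1n+\frac{n-\frac32-y}{n^2}\Bigr]-\frac{\tau(G)-\tau(G-uv)}{n^2}+O\Bigl(\frac{D^2}{n^3}\Bigr).$$
The bracket depends only on $n$ and $e(G)$. Take it as the definition of $\psi_n(e(G))-\psi_n(e(G)-1)$. ∎

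**Proposition 11.** *There is an absolute constant $r_0$ such that, whenever $n\ge r\ge r_0$, the only extremal graph with $n$ vertices and $t_r(n)$ edges is $T_r(n)$.*

*Proof.* We may assume $r<n$. Put $k=\lceil n/r\rceil$, so that $2\le k\le 2n/r$. Write $T_j=T_j(n)$, and let $G$ be extremal with $t_r(n)$ edges. All implied constants below are absolute, and $r_0$ is chosen large in terms of them.

*Step 1: every $h(u)$ is $O(k)$.* Making two vertices universal adds at most $2n$ edges. We can return to $t_r(n)\ge n^2/5$ edges by deleting edges one at a time. By Lemma 5 and (1), each deletion can be chosen to multiply $a$ by at least $1-5/n$. Extremality and Lemma 6 now give $\delta(G)\ge cn$ for an absolute $c>0$.

The average of $h$ is less than $k$, so at least $n/2$ vertices have $h\le2k$. Since $n/2>2k+1$, two of them, $x$ and $y$, are adjacent. Put $G_1=G-xy$. By (4) and Lemma 9 with $D=k$,
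$$a(G_1/xy)/a(G_1)=1/(n+O(k)).$$
Suppose $u$ has a non-neighbour $v$ in $G$. Comparing $G$ with $G_1+uv$ gives
$$a(G_1-u)\le a(G_1/uv)\le a(G_1/xy).$$
Lemma 9 also gives $a(G_1)/a(G_1-u)=\deg u+O(k)$. Hence $\deg u\ge n-O(k)$, as required.

*Step 2: comparison of remainders.* By Lemma 10, any two graphs in which all $h(v)$ are $O(k)$ satisfy
$$|R(G')-R(G'')|=O(k/r)\operatorname{dist}(G',G'').\tag{6}$$
Put $\mathcal E=\mathcal E(G)$. Let $K$ be given by Lemma 8, with part sizes $n_1,\dots,n_s$. Then
$$R(G)\ge R(K)-O(\mathcal E/r).\tag{7}$$

Transform $K$ into $T_s$ by the moves of Lemma 7. In the notation of that lemma, $R(K)\ge R(K'')$ and $\operatorname{dist}(K'',K')=e(K')-e(K)$. Applying (6) at each move gives
$$R(K)\ge R(T_s)-O(k/r)\,\bigl(e(T_s)-e(K)\bigr).$$
The quantity $e(K)+\frac12\sum_i(n_i-k)(n_i-k+1)$ is the same for all complete $s$-partite graphs on $n$ vertices. Since $n_i\ge k/4$, it follows that
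$$0\le e(T_s)-e(K)\le\tfrac12\sum_i(n_i-k)(n_i-k+1)\le 2\mathcal E(K)/k=O(\mathcal E/k).$$
Also $|e(K)-e(T_r)|\le\operatorname{dist}(G,K)$. Thus
$$R(K)\ge R(T_s)-O(\mathcal E/r),\qquad |e(T_s)-e(T_r)|=O(\mathcal E/k).\tag{8}$$

Now suppose $\min(r,s)\le j<\max(r,s)$. All parts of $T_j$ and $T_{j+1}$ have size between $k/8$ and $O(k)$. Take a smallest part of $T_{j+1}$, of size $b$. Move its vertices one at a time, each into a currently smallest other part. This produces $T_j$. It changes $O(bk)=O(b^2)$ pairs and decreases the number of edges by at least $b^2-\binom b2\ge b^2/2$. Summing (6) over $j$ gives
$$|R(T_s)-R(T_r)|=O(k/r)\,|e(T_s)-e(T_r)|=O(\mathcal E/r).\tag{9}$$

*Step 3: conclusion.* By (5), $\tau(G)-\tau(T_r)=\mathcal E/3$. Extremality and (7)–(9) give
$$0\ge n^2\log\frac{a(T_r)}{a(G)}=\frac{\mathcal E}3+R(G)-R(T_r)\ge\Bigl(\frac13-O(1/r)\Bigr)\mathcal E.$$
So $\mathcal E=0$, and $G$ is complete multipartite with part sizes in $\{k-1,k\}$. Its edge count determines how many vertices lie in parts of size $k$. Hence $G\cong T_r$. ∎

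## 4. Graphs close to a Turán graph

From now on $r\ge2$ is fixed, $k=\lceil n/r\rceil$, $T=T_r(n)$, and constants may depend on $r$. Put
$$z=\log\frac r{r-1},\qquad \theta=2\int_0^1(\mathrm e^{zt}-1)\,dt=\sum_{j\ge1}\frac{2z^j}{(j+1)!}.$$
Comparing power series gives
$$z<\theta<z\mathrm e^z.\tag{10}$$

Asymptotic statements refer to sequences of graphs whose order $n$ tends to infinity. An estimate valid for every sequence of choices of vertices or sets is uniform, since we may make the worst choice for each graph.

Call a sequence of graphs $F$, with vertex partitions $V_1,\dots,V_r$, *near-Turán* if:

- $\delta(F)\ge cn$ for some constant $c>0$;
- $|V_i|=k+o(n)$ for each $i$;
- $F$ differs in $o(n^2)$ pairs from the complete multipartite graph with these parts.

Deleting a bounded number of vertices preserves these properties. A sequence of vertices $v\in V_i$ is *typical* if $|N(v)\triangle V_i|=o(n)$. The sequence $F$ is *uniformly near-Turán* if, in addition, every sequence of vertices is typical.

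**Lemma 12.** *Let $F$ be near-Turán, let $B\subseteq V(F)$, and put $\beta_i=|B\cap V_i|/|V_i|$. Then*
$$\rho_F(B)=\frac kz\sum_{i=1}^r(\mathrm e^{z\beta_i}-1)+o(n).$$

*Proof.* Choose $\varepsilon\to0$ so that all but $\varepsilon n$ vertices $v$ satisfy $|N(v)\triangle V_i|\le\varepsilon n$, where $V_i$ is the part of $v$. Call a nonempty independent set *regular* if it lies in one part and consists of such vertices. For fixed $j$, only $o(n^j)$ independent $j$-sets are not regular, and $B\cap V_i$ contains $(\beta_ik)^j/j!+o(n^j)$ regular $j$-sets.

For each regular $S$, choose $u\in S$ and put $F_S=F-(S\setminus\{u\})$. Let $|S|=j$ be fixed. Then $F/S$ is obtained from $F_S$ by adding at most $2j\varepsilon n$ edges $uw$. By (1)–(3), each addition increases $a$ by at most
$$a(F^+-S-w)=O\bigl(Xa(F)n^{-j-1}\bigr).$$
So, in Lemma 4, discarding the irregular $j$-sets and replacing $F/S$ by $F_S$ for the regular ones causes an error $o(X)$.

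For every $j$, the $j$-sets contribute at most $Xc^{-j}/j!$ before this replacement, by (3). They contribute at most $nc^{1-j}/j!$ after it, by (2). Since $X\ge n$, dominated convergence gives
$$\rho_F(B)=\sum_{S\subseteq B\text{ regular}}\frac{a(F_S)}{a(F)}+o(X).\tag{11}$$
The sum is $O(n)$. Taking $B=V(F)$ shows that $X=O(n)$, so the error in (11) is $o(n)$.

Let $z_-$ and $z_+$ be the infimum and supremum of all limit points of $k\,a(F-v)/a(F)$, taken over all near-Turán sequences and all typical $v$. By (2), $0\le z_-\le z_+\le1$. For a regular $j$-set with $j$ fixed, $a(F_S)/a(F)$ is a product of $j-1$ factors, each between $(z_--o(1))/k$ and $(z_++o(1))/k$. Put
$$g(x,\beta)=\sum_{j\ge1}\frac{\beta^jx^{j-1}}{j!}=\frac{\mathrm e^{x\beta}-1}{x}.$$
Then (11) and dominated convergence give
$$\sum_i g(z_-,\beta_i)-o(1)\le\frac{\rho_F(B)}k\le\sum_i g(z_+,\beta_i)+o(1).\tag{12}$$

Apply (12) to $F-v$ and $B=\Gamma(v)$, with $v$ typical. One $\beta_i$ tends to $0$ and the others tend to $1$. We obtain
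$$\varphi(z_+)\le z_-\le z_+\le\varphi(z_-),\qquad\text{where }\varphi(x)=\frac{x}{(r-1)(\mathrm e^x-1)},\quad\varphi(0)=\frac1{r-1}.$$
The function $x/(\mathrm e^x-1)=\frac x2\coth\frac x2-\frac x2$ is decreasing, while $\frac x2\coth\frac x2$ is increasing for $x\ge0$. So $|\varphi'|\le\frac12$ on $[0,\infty)$. Hence $z_+-z_-\le\frac12(z_+-z_-)$, and $z_-=z_+$ is a fixed point of $\varphi$. The only fixed point is $z$, so (12) proves the lemma. ∎

Since $\mathrm e^z-1=1/(r-1)$, Lemma 12 and (4) give the following.

**Corollary 13.** *If $G$ is uniformly near-Turán, then uniformly over distinct vertices $u,v$,*
$$\frac{a(G/uv)}{a(G)}=\begin{cases}(z+o(1))/k&\text{if $u,v$ lie in the same part},\\ (z\mathrm e^z+o(1))/k&\text{otherwise}.\end{cases}$$

Lemma 12 also gives $a(T_r(n))/a(T_r(n-1))=(1+o(1))\,n/(rz)$. Therefore
$$\log a(T)=n\log(k/z)-n+o(n).\tag{13}$$

## 5. Permutations with restricted drops

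Define
$$W(G)=a(G)\exp\bigl(-\theta\,e(G)/k\bigr).$$

**Proposition 14.** *There is $\gamma>0$ such that, for each fixed $c>0$, every $n$-vertex graph with $\delta(G)\ge cn$ satisfies*
$$\log W(G)\le\log W(T)-\gamma\,\mathcal E(G)/n^2+o(n).$$

*Proof.* Add a universal vertex $*$, and put $V^*=V(G)\cup\{*\}$. Give the vertices $v\in V^*$ distinct labels $t_v\in(0,1)$.

*Step 1: the encoding.* Given an acyclic orientation of $G$, repeatedly delete the source with the smallest label. This produces a word $w_1\cdots w_n$, the lexicographic normal form [1]. The cyclic permutation $\sigma=(*\,w_1\cdots w_n)$ determines the orientation. It has two properties.

- **(D1)** If $\sigma(v)\in N(v)$, then $t_{\sigma(v)}>t_v$.
- **(D2)** If $v=\sigma(u)$ and $\sigma(v)\in N(u)\cap N(v)$, then $t_{\sigma(v)}>t_u$.

Indeed, $\sigma(v)$ was already a source when $v$, respectively $u$, was deleted. Property (D1) is the Lazar–Wachs condition that every drop runs along an edge. Property (D2) will penalize graphs that are far from complete multipartite.

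Define
$$A_v=V^*\setminus\{w\in N(v):t_w<t_v\},\qquad B_{uv}=\{w\in N(u)\cap N(v):t_v<t_w<t_u\}.$$
Then $B_{uv}\subseteq A_v$, and $\sigma(v)\in A_v\setminus B_{uv}$ whenever $v=\sigma(u)$. Put
$$b_{uv}=\frac{|B_{uv}|}n,\qquad M(u,v)=\exp\Bigl(-zt_v-\frac{b_{uv}}{12}\Bigr),\qquad L_v=\sum_{w\in A_v}M(v,w).$$
Since $z\le\log2$, we have $\frac13\le M\le1$. Hence $cn/3\le L_v\le2n$.

*Step 2: entropy.* We adapt Radhakrishnan's proof of Brégman's theorem [11]; see also [5]. Let $\sigma$ be uniform among the $a(G)$ permutations from Step 1. Choose independent uniform $s_v\in(0,1)$, and reveal the values $\sigma(v)$ in decreasing order of $s_v$.

When $v$ is reached, form a candidate set as follows. Start from $A_v$ and remove all values already revealed. If one of those values is $\sigma(u)=v$, remove $B_{uv}$ as well. The candidate set is determined by the information revealed so far, and it contains $\sigma(v)$. Let $Z_v$ be its total weight under $M(v,\cdot)$.

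A random variable $Y$ on a set with positive weights $m(y)$ has entropy at most $\log\sum_y m(y)-\mathbb E\log m(Y)$. The chain rule therefore gives
$$\log a(G)\le\sum_{v\in V^*}\mathbb E\Bigl[\log Z_v+zt_{\sigma(v)}+\frac{b_{v\sigma(v)}}{12}\Bigr].\tag{14}$$

Fix $\sigma$ and $v$, and put $u=\sigma^{-1}(v)$ and $b=b_{uv}$. Condition on $s_v=s$ and on $s_u$. Each value $w\notin\{v,\sigma(v)\}$ is still unrevealed with probability $s$. The weight of $B_{uv}$ is at least $nb/3\ge L_vb/6$. So the conditional mean of $Z_v$ is at most $2+sL_v$ in all cases. If $s_u>s$, it is at most
$$2+sL_v(1-b/6)\le(1-b/6)(3+sL_v).$$
The event $s_u>s_v$ has probability $\frac12$. Jensen's inequality gives
$$\mathbb E[\log Z_v\mid\sigma]\le\int_0^1\log(3+sL_v)\,ds-\frac{b_{uv}}{12}=\log L_v-1-\frac{b_{uv}}{12}+o(1).$$
Summed over $v$, the $b$-terms cancel those in (14). Thus, uniformly in the labels,
$$\log a(G)\le\sum_{v\in V(G)}(zt_v+\log L_v)-n+o(n).\tag{15}$$
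The term for $*$ is $O(\log n)$ and has been absorbed in the error.

*Step 3: random labels.* Now take the $t_v$ independent and uniform. For $v\in V(G)$, put
$$\xi_v=1-\frac{h(v)}k,\qquad p_v=\sum_{w\in\Gamma(v)}|N(v)\cap N(w)|.$$
Since $\Gamma(v)\subseteq A_v$ and $M(v,w)\le \mathrm e^{-zt_w}-b_{vw}/48$, we have
$$L_v\le\sum_{w\in A_v}\mathrm e^{-zt_w}-\frac1{48}\sum_{w\in\Gamma(v)}b_{vw}.$$
Condition on $t_v=t$, and put $y=\xi_v(\mathrm e^{zt}-1)$, so that $y\le1$. Using $1-\mathrm e^{-z}=1/r$, the first sum has mean
$$\frac{k-h(v)(1-\mathrm e^{-zt})}z+O(1)=\frac kz\,\mathrm e^{-zt}(1+y)+O(1).$$
The second sum has mean $t^2p_v/(2n)$. Since $k/z\le2n$, it follows that
$$\mathbb E[L_v\mid t_v=t]\le\frac kz\,\mathrm e^{-zt}\Bigl(1+y-\frac{t^2p_v}{192n^2}+O(1/n)\Bigr).$$
The expression in parentheses is bounded away from zero, because $L_v\ge cn/3$. Apply Jensen's inequality and the bound $\log(1+y)\le y-y^2/4$, valid for $-1<y\le1$. This gives
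$$zt+\mathbb E[\log L_v\mid t_v=t]\le\log\frac kz+y-\frac{y^2}4-\frac{t^2p_v}{384n^2}+O(1/n).$$
Integrate over $t$ and substitute in (15). By (13), for some $\gamma_1=\gamma_1(r)>0$,
$$\log a(G)\le\log a(T)+\frac\theta2\sum_v\xi_v-\gamma_1\sum_v\Bigl(\xi_v^2+\frac{p_v}{n^2}\Bigr)+o(n).$$
Finally,
$$\sum_v\xi_v=\frac{2(e(G)-e(T))}k+O(1),\qquad\sum_vp_v=2P(G),\qquad \mathcal E(G)=k^2\sum_v\xi_v^2+P(G)+O(n^2).$$
These identities give the proposition. ∎

## 6. The exact results

Let $W^*$ be the maximum of $W$ over all $n$-vertex graphs, with no restriction on the number of edges.

**Lemma 15.** *If $W(G)\ge(1-o(1))W^*$, then $G$ is uniformly near-Turán for a suitable partition.*

*Proof.* Making two vertices universal adds at most $2n$ edges. It therefore multiplies $a(G)$ by at most $(1+o(1))\exp(2\theta n/k)=O(1)$. Lemma 6 gives $\delta(G)\ge cn$, and Proposition 14 then gives $\mathcal E(G)=o(n^3)$.

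Apply Lemma 8 with $C=r$. The resulting graph $K$ has $\operatorname{dist}(G,K)=o(n^2)$ and $\mathcal E(K)=o(n^3)$. Its parts have size at least $k/4$, so the bound on $\mathcal E(K)$ forces each to have size $k+o(n)$. Hence there are exactly $r$ parts $V_1,\dots,V_r$, and $G$ is near-Turán.

Take any vertex $v$ and replace its neighbourhood by a set $B$. By Lemma 12 applied to $G-v$, the resulting value of $W$ is a factor independent of $B$ times $\Theta(\beta)+o(1)$, where
$$\Theta(\beta)=\exp\Bigl(-\theta\sum_i\beta_i\Bigr)\sum_i(\mathrm e^{z\beta_i}-1),\qquad\beta\in[0,1]^r.$$

We claim that the maximizers of $\Theta$ are exactly the permutations of $(0,1,\dots,1)$. Fix $\sum_i\beta_i=j+t$, with $j\in\{0,\dots,r-1\}$ and $0\le t\le1$. By strict convexity, $\sum_i(\mathrm e^{z\beta_i}-1)$ is largest exactly when at most one coordinate is fractional. Its value is then $j/(r-1)+\mathrm e^{zt}-1$. For $0<t<1$, the logarithmic derivative of this value is
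$$\frac{z}{1-\mathrm e^{-zt}(r-1-j)/(r-1)}.$$
This equals $z$ if $j=r-1$. If $j\le r-2$, it is at least $z/(1-1/r)=z\mathrm e^z$. By (10), the optimal value of $\Theta$ strictly increases up to $\sum_i\beta_i=r-1$ and strictly decreases afterwards. This proves the claim.

Since $W(G)\ge(1-o(1))W^*$, the vector $\beta$ of the actual neighbourhood $\Gamma(v)$ maximizes $\Theta$ up to $o(1)$. By compactness, $|N(v)\triangle V_i|=o(n)$ for some $i$, uniformly in $v$. Move each vertex to its corresponding part. Only $o(n)$ vertices move, because $G$ is near-Turán. The new partition has the required property. ∎

**Proposition 16.** *For fixed $r\ge2$ and large $n$, the graph $T_r(n)$ is the unique maximizer of $W$.*

*Proof.* Let $W(G)=W^*$. By Lemma 15, Corollary 13 applies to $G$. Deleting an edge inside a part would change $\log W$ by $(\theta-z+o(1))/k$. Adding a missing edge between parts would change it by $(z\mathrm e^z-\theta+o(1))/k$. Both changes are positive by (10). So, for large $n$, every maximizer is complete $r$-partite.

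If two parts of a maximizer $K$ differed in size by at least two, the graph $K''$ of Lemma 7 would also be a maximizer. But $K''$ is not complete multipartite. Hence $K\cong T_r(n)$. ∎

**Proof of Theorem 1.** By (1), it suffices to consider graphs with exactly $t_r(n)$ edges. The case $r=1$ is trivial. Proposition 11 covers all $r\ge r_0$. Proposition 16 covers each of the finitely many remaining values of $r$ once $n$ is large. ∎

**Proof of Theorem 3.** Fix an integer $j$ of either sign, and let $G$ be extremal with $t_r(n)+j$ edges. Put $\mu=zj$ if $j\ge0$, and $\mu=z\mathrm e^zj$ if $j<0$. Compare $G$ with a graph obtained from $T$ by adding or deleting $|j|$ edges. Corollary 13 gives
$$k\log\frac{a(G)}{a(T)}\ge\mu-o(1).\tag{16}$$
By Proposition 16, this implies $W(G)\ge(1-o(1))W^*$. So $G$ is uniformly near-Turán, by Lemma 15.

Let $K$ be the complete multipartite graph on the resulting partition. Suppose $G$ has $I$ edges inside parts and misses $J$ edges of $K$. Put $D=t_r(n)-e(K)\ge0$, so that $I-J-D=j$.

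Pass from $G$ to $K$ one edge at a time. Then pass from $K$ to $T$ by the steps $K\to K''\to K'$ of Lemma 7. The steps $K\to K''$ do not decrease $a$, and the steps $K''\to K'$ add a total of $D$ edges between parts. All intermediate graphs are uniformly near-Turán. Corollary 13 therefore gives
$$k\log\frac{a(G)}{a(T)}\le(z+o(1))I-(z\mathrm e^z-o(1))(J+D)=\mu+o(1)-(z\mathrm e^z-z-o(1))\min(I,J+D).$$
Together with (16), this forces $\min(I,J+D)=0$ for large $n$.

If $j\ge0$, then $J=D=0$, so $G$ contains $T$. For $r=2$, $n=2k$ and $j=1$, this says $G\cong K_{k,k}+e$.

For $r=2$, $n=2k$ and $j=-1$, we get $I=0$ and $J+D=1$. So $G$ is $K_{k,k}-e$ or $K_{k-1,k+1}$. Lemma 7 with $p=k-1\ge2$ and $q=k+1$ gives $a(K_{k-1,k+1})<a(K_{k,k}-e)$. ∎

## References

1. A. V. Anisimov and D. E. Knuth, Inhomogeneous sorting, *Internat. J. Comput. Inform. Sci.* 8 (1979).
2. A. Ayyer, D. Hathcock and P. Tetali, Toppleable permutations, excedances and acyclic orientations, arXiv:2010.11236.
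3. P. J. Cameron, C. A. Glass, K. Rekvényi and R. U. Schumacher, Acyclic orientations and poly-Bernoulli numbers, arXiv:1412.3685. The 2014 version is by Cameron, Glass and Schumacher.
4. F. R. K. Chung and R. L. Graham, On the cover polynomial of a digraph, *J. Combin. Theory Ser. B* 65 (1995).
5. B. Cuckler and J. Kahn, Entropy bounds for perfect matchings and Hamiltonian cycles, *Combinatorica* 29 (2009).
6. K. Fukuda, S. Saito, A. Tamura and T. Tokuyama, Bounding the number of $k$-faces in arrangements of hyperplanes, *Discrete Appl. Math.* 31 (1991).
7. A. W. Goodman, On sets of acquaintances and strangers at any party, *Amer. Math. Monthly* 66 (1959).
8. N. Kahale and L. J. Schulman, Bounds on the chromatic polynomial and on the number of acyclic orientations of a graph, *Combinatorica* 16 (1996).
9. A. Lazar and M. L. Wachs, The homogenized Linial arrangement and Genocchi numbers, arXiv:1910.07651.
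10. N. Linial, Legal coloring of graphs, *Combinatorica* 6 (1986).
11. J. Radhakrishnan, An entropy proof of Bregman's theorem, *J. Combin. Theory Ser. A* 77 (1997).
12. M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968.
13. *Saddle-point asymptotics for chromatic and Tutte polynomial evaluations of complete multipartite graphs*, arXiv:2605.04006 (2026).
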